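\documentclass{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lvl}{lvl}

\title{Generation time from the cone of an evaluation map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Katzarkov and Kerr that computes generation time from the length filtration on morphisms of $A_\infty$-modules. It uses one mapping cone and one identity for the bar differential.
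\end{abstract}

\maketitle

\section{Introduction}

Rouquier \cite{Rouquier} measured a triangulated category by the number of cones needed to build all of its objects from a single generator. Orlov \cite{Orlov} collected these generation times into a spectrum, whose bounds and gaps were studied by Ballard, Favero and Katzarkov \cite{BFK}. Their basic tool for lower bounds is the ideal of ghosts, the maps which the generator does not detect.

An algebraic triangulated category with a generator $G$ can be described by perfect modules over an $A_\infty$-algebra $A_G$. Morphisms from a module $M$ to a module $N$ are filtered by word length in the bar construction. We write $F^r$ for the induced filtration on cohomology and $\ell(M,N)$ for its length. Katzarkov and Kerr \cite{KK} discovered that these lengths determine the generation time $t(G)$. We prove their theorem in the following form.

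\begin{thm}\label{thm:intro1}
Let $G$ be a generator of an algebraic triangulated category over a field. Then
\[ t(G) = \sup \ell(M,N), \]
where $M$ runs over perfect $A_G$-modules and $N$ over all $A_G$-modules. If $A_G$ is compact, or more generally if $H^*(A_G)$ is left coherent, the same formula holds with both $M$ and $N$ perfect.
\end{thm}

Here compact means that the cohomology is finite dimensional. The formula with $M$ and $N$ perfect is \cite[Theorem 1.1]{KK}. Compactness of $A_G$ is not displayed in that statement, but it is a hypothesis of the ghost lemma \cite[Lemma 3.7]{KK} used to prove it. Some such hypothesis is necessary, as Example \ref{eg:hlp} shows. The substance of the theorem is the following equality \cite[Theorem 3.12]{KK}, which needs no finiteness.

\begin{thm}\label{thm:intro2}
For modules over any $A_\infty$-algebra, $F^r$ is the $r$-th power of the ghost ideal.
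\end{thm}

As in \cite{KK}, we factor off one ghost at a time. There this is done with filtered quotients of the $A_\infty$ tensor product with the diagonal bimodule, a calculus of maps which fail to be comodule morphisms, and homotopies from the identity to powers of a translation operator. Another route is to recognize the bar resolution as an Adams resolution in the sense of Christensen \cite{Christensen}. For that one must build the resolution, prove it exact, and compare its truncations with the length filtration.

Our proof needs no resolution, bimodule or $A_\infty$ tensor product. Given a homomorphism $\phi : M \to N$ with no linear term, we read
\[ \phi[a_1|\cdots|a_n|a|m] \qquad \text{as} \qquad \phi'[a_1|\cdots|a_n|a\otimes m]. \]
The equation $d\phi = 0$ then says that $\phi'$ extends $\phi$ over the cone of the evaluation map $A \otimes M \to M$. The extension lies one step lower in the filtration, and the inclusion of $M$ in the cone is a ghost. This is the whole inductive step. It also proves the Yoneda lemma that we need.

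The ingredients have a history. The cone is Seidel's abstract twist \cite[Section 5a]{Seidel}, and absorbing an argument of a cochain into the module is Hochschild's dimension shifting \cite{Hochschild}. The closest construction known to us is that of Chen and Wang \cite[Section 8]{CW1}, \cite[Section 5]{CW2}. For complexes over an ordinary algebra, they move a bar letter into the module by means of noncommutative differential forms, and compare the result with truncated bar resolutions. The passage from ghosts to generation time follows Kelly \cite{Kelly}, Christensen \cite{Christensen} and Bondal and Van den Bergh \cite[Section 2.2]{BV}, and we include its proof. Our contribution is Lemma \ref{lem:key} for $A_\infty$-modules and the reduction of both theorems to it. The change of base formula of \cite{KK} is a separate result and is not treated here.

\section{$A_\infty$ Constructions}

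This section first recalls the definitions, with suspended signs. We then construct the cone and prove the extension lemma.

\subsection{Algebras and modules}

Vector spaces are over a field $\K$ and are graded by $\Z$ or $\Z/2\Z$. Maps are homogeneous, and tensor products of maps obey the Koszul sign rule. The shift is denoted by $s$.

An $A_\infty$-algebra $A$ has degree $1$ operations $\mu_A^n : (sA)^{\otimes n} \to sA$ for $n \geq 1$, with sum $\mu_A$, such that $b_A = \sum 1^{\otimes i} \otimes \mu_A^n \otimes 1^{\otimes j}$ is a differential on $\mathcal{B}A = \bigoplus_{n \geq 0} (sA)^{\otimes n}$. As in \cite{KK}, algebras have a strict unit $e \in sA$ of degree $-1$. Regarding $e$ as a map $\K \to sA$, this means
\begin{equation}\label{eq:unit}
\mu_A^2 (e \otimes 1) = 1 = -\mu_A^2(1 \otimes e), \qquad \mu_A^n[\cdots|e|\cdots] = 0 \quad \text{for } n \neq 2 .
\end{equation}

For a graded space $M$ put $\B M = \mathcal{B}A \otimes M$. We call $[a_1|\cdots|a_n|m]$ a word of length $n$ with letters $a_i$. For a linear map $\phi : \B M \to N$, let $\phi_n$ be its restriction to words of length $n$, and put
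\[ \widehat{\phi} = \sum_{i, n \geq 0} 1^{\otimes i} \otimes \phi_n : \B M \to \B N . \]

\begin{defn}
A module is a graded space $M$ with a degree $1$ map $\mu_M : \B M \to M$ such that
\[ \mu_M b_M = 0, \qquad \text{where} \quad b_M = b_A \otimes 1 + \widehat{\mu}_M . \]
We require that $\mu_M[e|m] = m$ and that $\mu_M$ vanish on longer words having a letter $e$. A morphism $M \to N$ is a linear map $\phi : \B M \to N$ which vanishes on all words having a letter $e$. Composition and differential are given by
\[ \psi \circ \phi = \psi \widehat{\phi}, \qquad d\phi = \mu_N \widehat{\phi} - (-1)^{|\phi|} \phi\, b_M . \]
We call $\phi$ a homomorphism if $d\phi = 0$, and strict if $\phi_n = 0$ for $n > 0$.
\end{defn}

Write $\Hom(M,N)$ for the complex of morphisms and $\Ext(M,N)$ for its total cohomology. A module is a complex with differential $\partial = (\mu_M)_0$. Its cohomology $H^*(M)$ is a left $H^*(A)$-module, and for a homomorphism $\phi$ the component $\phi_0$ induces an $H^*(A)$-linear map $H^*(\phi)$.

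The cone of a degree $1$ homomorphism $\gamma : L \to M$ is $M \oplus L$, with structure map $\mu_M$ on $\B M$ and $\gamma + \mu_L$ on $\B L$. Modules form a pretriangulated DG category in the sense of \cite{BK}, so their homotopy category $\mcd(A)$ is triangulated. A submodule $M \subseteq K$ gives a triangle $M \to K \to K/M \to$, because a linear splitting exhibits $K$ as a cone.

Let $U$ be the module $sA$ with structure map $\mu_A$. It is a shift of the free module of rank one, and $[e]$ generates $H^*(U)$. A module is perfect if it lies in the thick subcategory of $\mcd(A)$ generated by $U$. For a complex $(W, \partial)$, the ordinary tensor product $U \otimes W$ is a module with
\[ b_{U \otimes W} = b_A \otimes 1_W + 1 \otimes \partial . \]
Sending $f$ to the strict morphism $1 \otimes f$ makes $W \mapsto U \otimes W$ a DG functor. As $W$ is homotopy equivalent to $H^*(W)$, the module $U \otimes W$ is isomorphic in $\mcd(A)$ to $U \otimes H^*(W)$, which is a sum of shifts of $U$.

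\subsection{The length filtration}

Let $\mcf^r(M,N) \subseteq \Hom(M,N)$ be the subcomplex of morphisms with $\phi_n = 0$ for all $n < r$. Let $F^r(M,N) \subseteq \Ext(M,N)$ be the image of its cohomology. The length of the filtration is
\[ \ell(M,N) = \sup \{ r \geq 0 : F^r(M,N) \neq 0 \}, \]
with $\sup \emptyset = 0$. Since $(\psi \circ \phi)_n = \sum_{p+q=n} \psi_p (1^{\otimes p} \otimes \phi_q)$, we have
\begin{equation}\label{eq:mult}
F^i \circ F^j \subseteq F^{i+j} .
\end{equation}

\begin{lem}\label{lem:F1}
The class of a homomorphism $\phi$ lies in $F^1$ if and only if $H^*(\phi) = 0$.
\end{lem}

\begin{proof}
A representative with $\phi_0 = 0$ induces zero on cohomology. Conversely, suppose $H^*(\phi) = 0$. Over a field, this gives a linear map $h$ with $\phi_0 = \partial h - (-1)^{|h|} h \partial$. Regard $h$ as a strict morphism. Then $\phi - dh \in \mcf^1$.
\end{proof}

\subsection{Filtered extension}

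Let $M$ be a module, and form $U \otimes M$ from its underlying complex. We identify $\B(U \otimes M)$ with the span of the words of positive length in $\B M$ by
\[ [a_1|\cdots|a_n|a \otimes m] = [a_1|\cdots|a_n|a|m] . \]
For a linear map $\phi : \B M \to N$, let $\phi'$ be its restriction to this subspace, so that $\phi'_n = \phi_{n+1}$. Separating the term containing $\phi_0$ in the definition of $\widehat{\phi}$ gives
\begin{equation}\label{eq:hat}
\widehat{\phi} = \widehat{\phi'} + 1 \otimes \phi_0 \qquad \text{on } \B(U \otimes M).
\end{equation}
The evaluation map is the degree $1$ morphism $\xi_M = \mu_M' : U \otimes M \to M$. Applying \eqref{eq:hat} to $\mu_M$ and adding $b_A \otimes 1$, we obtain the identity on which the proof rests:
\begin{equation}\label{eq:key}
b_M = b_{U \otimes M} + \widehat{\xi}_M \qquad \text{on } \B(U \otimes M).
\end{equation}
Composing it with $\mu_M$ gives $0 = \xi_M b_{U \otimes M} + \mu_M \widehat{\xi}_M = d\xi_M$. We may therefore form the cone of $\xi_M$,
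\[ TM = M \oplus (U \otimes M), \]
with its inclusion $\iota : M \to TM$. Every cocycle $m \in M$ satisfies
\begin{equation}\label{eq:kill}
m = \partial(e \otimes m) \qquad \text{in } TM,
\end{equation}
so $H^*(\iota) = 0$.

\begin{lem}\label{lem:key}
Let $\phi \in \mcf^r(M,N)$ be a homomorphism, with $r \geq 1$. Then
\[ d\phi' = (-1)^{|\phi|} \phi \circ \xi_M , \]
and $\psi = (\phi, \phi')$ is a homomorphism in $\mcf^{r-1}(TM, N)$ with $\psi \circ \iota = \phi$.
\end{lem}

\begin{proof}
Restrict the equation $d\phi = 0$ to $\B(U \otimes M)$. Since $\phi_0 = 0$, equations \eqref{eq:hat} and \eqref{eq:key} turn it into
\[ \mu_N \widehat{\phi'} - (-1)^{|\phi|} \big( \phi' b_{U \otimes M} + \phi\, \widehat{\xi}_M \big) = 0 . \]
This is the stated formula. Its left side is also the value of $d\psi$ on the summand $\B(U \otimes M)$ of $\B(TM)$, while on the summand $\B M$ we have $d\psi = d\phi = 0$. Finally $\phi'_n = \phi_{n+1} = 0$ for $n < r-1$.
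\end{proof}

The Yoneda lemma is a first consequence.

\begin{cor}\label{cor:yoneda}
The natural map $\Ext(U,M) \to H^*(M)$, $[\phi] \mapsto [\phi_0(e)]$, is bijective.
\end{cor}

\begin{proof}
For a cocycle $m \in M$, the homomorphism $\xi_M \circ (1 \otimes m) : U \to M$ sends $e$ to $\pm m$. This proves surjectivity. Now suppose $[\phi_0(e)] = 0$. As $[e]$ generates $H^*(U)$, we have $H^*(\phi) = 0$, and by Lemma \ref{lem:F1} we may assume $\phi \in \mcf^1$. Then $\phi \circ \xi_U$ is exact by Lemma \ref{lem:key}. But $\xi_U \circ (1 \otimes e) = -1_U$ by \eqref{eq:unit}, so $\phi$ is exact.
\end{proof}

\section{Dimensions of module categories}

After recalling the definitions of level and generation time, we identify the length filtration with the powers of the ghost ideal and deduce Theorem \ref{thm:intro1}. We close with two examples.

\subsection{Generators and levels}

Let $G$ be an object of a triangulated category $\mct$. Write $\cl{G}_r$ for the class of direct summands of objects $X_r$ admitting a tower
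\[ 0 = X_0 \to X_1 \to \cdots \to X_r \]
in which the cone of each map is a finite sum of shifts of $G$. The usual recursive definition, which takes summands at every step, gives the same class \cite[Section 2.2]{BV}.

\begin{defn}
The level $\lvl_G(M)$ is the least $d \geq 0$ with $M \in \cl{G}_{d+1}$. We call $G$ a generator if every object has finite level. Its generation time is $t(G) = \sup_M \lvl_G(M)$, and $G$ is strong if $t(G) < \infty$.
\end{defn}

Thus $G$ has level $0$, as in \cite{BFK} and in the results and examples of \cite{KK}. The following theorem defines the algebra $A_G$. We use it only to translate Theorem \ref{thm:intro1} into a statement about modules.

\begin{thm}[{\cite[Section 7.6]{Lefevre}; see also \cite[Section 3]{Keller}}]\label{thm:LH}
Let $\mct$ be a $\K$-linear algebraic triangulated category with split idempotents and a generator $G$. There is a strictly unital $A_\infty$ structure on $A_G = \Hom^*_\mct(G,G)$ such that $\Hom^*_\mct(G,-)$ lifts to a triangulated equivalence from $\mct$ to the perfect modules in $\mcd(A_G)$, taking $G$ to the free module of rank one.
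\end{thm}

The product in $A_G$ is ordered so that these are left modules. If idempotents do not split in $\mct$, we first pass to its idempotent completion. This only adds direct summands, so it changes neither $t(G)$ nor the suprema of lengths.

\subsection{Ghosts and the filtration}

A class in $\Ext(M,N)$ is a ghost if it induces the zero map $\Ext(U,M) \to \Ext(U,N)$. Ghosts form an ideal $\mcg$, and $\mcg^0$ denotes the ideal of all classes. We now prove Theorem \ref{thm:intro2}.

\begin{thm}\label{thm:ghost}
Let $A$ be an $A_\infty$-algebra. Then $F^r = \mcg^r$ for every $r \geq 0$.
\end{thm}

\begin{proof}
By Corollary \ref{cor:yoneda}, the ghosts are the classes which vanish on cohomology. So $\mcg = F^1$ by Lemma \ref{lem:F1}, and $\mcg^r \subseteq F^r$ by \eqref{eq:mult}. Since $\iota$ is a ghost, Lemma \ref{lem:key} gives $F^r \subseteq F^{r-1} \circ \mcg$ for $r \geq 1$. By induction, $F^r \subseteq \mcg^r$.
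\end{proof}

The factorization obtained passes through $M \to TM \to \cdots \to T^r M$. If $A$ is compact and $M$ is perfect, then $H^*(M)$ is finite dimensional and $TM$ is again perfect. For compact $A$, the theorem therefore also holds inside the category of perfect modules.

What remains is the ghost lemma and its converse.

\begin{prop}\label{prop:level}
Let $M$ be a perfect $A$-module and $r \geq 1$. The following are equivalent.
\begin{itemize}
\item[i)] $M \in \cl{U}_r$.
\item[ii)] $F^r(M,N) = 0$ for every module $N$.
\end{itemize}
If the graded algebra $H^*(A)$ is left coherent, for instance if $A$ is compact, they are also equivalent to
\begin{itemize}
\item[iii)] $F^r(M,N) = 0$ for every perfect module $N$.
\end{itemize}
\end{prop}

\begin{proof}
i) $\Rightarrow$ ii). Let $M$ be a summand of $X_r$, for a tower as above. By Theorem \ref{thm:ghost}, it suffices to show that $\mcg^i(X_i, -) = 0$ for all $i$. This is clear for $i = 0$. Let $f \in \mcg^{i-1}(X_i, Y)$ and $g \in \mcg(Y,N)$. By induction $f$ vanishes on $X_{i-1}$, so it factors through a finite sum of shifts of $U$. Hence $g \circ f = 0$.

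Clearly ii) implies iii). For the converses, call $K$ an $r$-step extension of $M$ if $K = K_r$, where
\[ K_0 = M, \qquad K_{i+1} = K_i \oplus (U \otimes W_i) \subseteq TK_i , \]
and each $W_i$ is a finite dimensional subcomplex of $K_i$. Such a $K$ is perfect, and the tower of the $K_i/M$ shows that $K/M \in \cl{U}_r$. If the inclusion $M \to K$ is zero in $\mcd(A)$, then $M$ is a summand of $(K/M)[-1]$, and i) follows. So it is enough to find one $K$ for which the inclusion is zero.

iii) $\Rightarrow$ i). By coherence, finitely presented graded $H^*(A)$-modules are closed under kernels, cokernels and extensions. Thus every perfect module has finitely generated cohomology. Let $W_i$ be spanned by finitely many cocycles generating $H^*(K_i)$. By \eqref{eq:kill}, each inclusion $K_i \to K_{i+1}$ is a ghost. Hence $M \to K$ lies in $F^r(M,K) = 0$.

ii) $\Rightarrow$ i), for arbitrary $A$. The inclusion $M \to T^r M$ is a composite of $r$ ghosts, so it is zero by ii). We claim that $T^r M$ is the directed union of the $r$-step extensions of $M$. The sum of two extensions is another, obtained by adding the subcomplexes $W_i$. Any element of $T^r M$ lies in $W \oplus (U \otimes W)$ for some finite dimensional subcomplex $W \subseteq T^{r-1}M$, and by induction on $r$ this $W$ lies in an $(r-1)$-step extension. This proves the claim. By Corollary \ref{cor:yoneda}, the map
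\[ \varinjlim_K \Ext(X, K) \to \Ext(X, T^r M) \]
is then bijective for $X = U$. Both sides are cohomological functors of $X$, so it is bijective for all perfect $X$. Taking $X = M$, we find that $M \to K$ is zero for some $K$.
\end{proof}

\begin{cor}\label{cor:level}
For a perfect module $M$ we have $\lvl_U(M) = \sup_N \ell(M,N)$. If $H^*(A)$ is left coherent, the supremum may be taken over perfect $N$.
\end{cor}

\begin{proof}
For $r \geq 1$, the condition $M \in \cl{U}_r$ means $\lvl_U(M) < r$, and the condition $F^r(M,N) = 0$ means $\ell(M,N) < r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
By Theorem \ref{thm:LH}, $t(G)$ is the supremum of $\lvl_U(M)$ over perfect $A_G$-modules $M$. Apply Corollary \ref{cor:level}.
\end{proof}

\begin{eg}
Let $A$ be an ordinary algebra and let $M$, $N$ be ordinary modules. Then $TM$ is the two-term complex $A \otimes M \to M$, whose only cohomology is the syzygy $\Omega M$ in degree $-1$. Lemma \ref{lem:key} becomes the classical surjectivity of $\Ext_A^{r-1}(\Omega M, N) \to \Ext_A^r(M,N)$.
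\end{eg}

Our last example shows that $N$ cannot be restricted to perfect modules without a hypothesis on $A_G$, even when $G$ is a strong generator.

\begin{eg}\label{eg:hlp}
Hovey, Lockridge and Puninski \cite[Theorem 3.5 and its proof]{HLP} construct a ring $S$ which is not von Neumann regular, but over which every map of perfect complexes of right modules that vanishes on cohomology is zero. It is a sequential colimit of matrix rings over the algebra of upper triangular $2 \times 2$ matrices with entries in a field. In particular, it is an algebra over the prime field. Let $\mct$ be its category of perfect complexes and let $G = S$.

A bounded complex of finitely generated projective $S$-modules is described by finitely many matrices and relations, so it is induced from one of the rings in the colimit. These rings are hereditary and artinian, so their perfect complexes are finite sums of two-term complexes of finitely generated projectives. Hence $t(G) \leq 1$. As $S$ is not von Neumann regular, some $S/xS$ is not projective, and the complex $S \xrightarrow{x} S$ has positive level. Thus $t(G) = 1$. On the other hand, $\ell(M,N) = 0$ for all perfect $M$ and $N$ by Lemma \ref{lem:F1}.
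\end{eg}

\end{document}
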